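\documentclass[prd,onecolumn,nofootinbib,notitlepage,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=.85in]{geometry}

\begin{document}

\title{The Minimum Operator Dimension for Every Baryon and Lepton Number\\ in the Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine every combination of mass dimension $d$, baryon number $\Delta B$ and lepton number $\Delta L$ that is carried by a non-redundant operator in the three-generation Standard Model. Hypercharge, weak isospin and the Pauli principle give a lower bound on $d$, equal to the largest of seven explicit sums. We prove that this bound, rounded up to the parity of $(\Delta B-\Delta L)/2$, is the exact minimum for all allowed charges except $(\Delta B,\Delta L)=\pm(3,13)$ and $\pm(3,29)$, where the minimum is two units higher. The same holds with three right-handed neutrinos, the exceptions then being $\pm(3,37)$ and $\pm(3,89)$. The minimum dimension grows as the $4/3$ power of the charges.
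\end{abstract}

\maketitle

Baryon and lepton number are accidental symmetries of the Standard Model (SM), and heavy new particles need not respect them. At low energies their violation is described by the SM effective field theory (SMEFT), or by its extension with three right-handed neutrinos ($\nu$SMEFT)~\cite{W79,WZ,W80}. The suppression of a process with given $(\Delta B,\Delta L)$ is governed first of all by the smallest mass dimension $d_{\min}$ of an operator with these charges. We abbreviate the charges by $(B,L)$ and, using Hermitian conjugation, take $B\ge0$.

Kobach~\cite{Kobach}, extending Refs.~\cite{W80,dGHK}, proved that $B$ and $L$ are integers of equal parity and that
\begin{equation}\label{kobach}
d\equiv\frac{B-L}{2}\pmod 2,\qquad d\ \ge\ d_0\equiv\frac92B+\frac32|L| .
\end{equation}
He left open whether $d_{\min}(B,L)$ can be found analytically. Its first values were charted in Refs.~\cite{HK,HT}. The strongest general result known to us is that of Heeck and Sokhashvili~\cite{HS}, who raised the bound to $d_0+1$ when $BL$ is negative and odd. They compared it with a computer enumeration up to $d=25$ without derivatives and up to $d=17$ with them. They found that it is not always attained, and identified hypercharge and Pauli exclusion as the reasons. Later work has provided bases and ultraviolet completions at fixed dimension~\cite{HST,HL,HS2}.

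Here we find $d_{\min}(B,L)$ for all $B$ and $L$, in both theories, allowing any number of derivatives and field strengths. The result is Eq.~(\ref{main}). We first derive a lower bound, and then construct operators that attain it in all but a few cases, which are settled separately. The construction uses Fermi seas of derivatives, familiar from free fermions at large charge~\cite{KMPR}, and the pairing of particles in an open shell, familiar from atomic physics~\cite{Racah}. The work lies in making these seas gauge and Lorentz invariant at no extra cost.

The fermions are the left-handed doublets $(u_L,d_L)$ and $(\nu_L,e_L)$ and the right-handed singlets $u_R,d_R,e_R$ and, in the $\nu$SMEFT, $\nu_R$. Each of these eight components, with all its colors and generations, is called a \emph{species}. Quarks and leptons form two \emph{sectors}. We write $y=2Y$ and $t=2T_3$, so that the Higgs doublet $H$ has $y=1$ and the electric charge is $q=(y+t)/2$. Lorentz representations are labeled by $[2j_L,2j_R]$.

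Operators are counted modulo equations of motion and total derivatives, using the description of Ref.~\cite{HLMM}. Modulo equations of motion, an operator is a polynomial in the fields, the field strengths and their symmetrized derivatives, subject to the free field equations. These polynomials carry a unitary action of the conformal algebra. The non-redundant operators correspond one-to-one to the gauge-invariant scalar primaries, which are the invariant polynomials annihilated by the special conformal generators. These generators obey the Leibniz rule and remove one derivative, so a product of primaries is primary.

A fermion with $k$ derivatives is said to be at \emph{level} $k$. It transforms as $[k+1,k]$ if it is left-handed and as $[k,k+1]$ if it is right-handed. At level $k$ a lepton species therefore has $c_k$ anticommuting modes and a quark species has $3c_k$, where
\begin{equation}
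c_k=3(k+1)(k+2)=6,\,18,\,36,\dots
\end{equation}

To obtain the lower bound we introduce chemical potentials for $y$ and $t$. For a sign $\sigma=\pm1$ and a number $0\le m\le\frac32$, give each fermion mode the energy
\begin{equation}\label{energy}
E=k-\sigma\,(m\,y+\tau\,t),\qquad \tau=\max(m-1,0),
\end{equation}
and define
\begin{equation}\label{kappa}
\begin{aligned}
\kappa(\sigma m)&=(\text{sum of the $3B$ lowest quark energies})+(\text{sum of the $|L|$ lowest lepton energies}),\\
\kappa&=\max\left\{\kappa(0),\ \kappa(\pm\tfrac12),\ \kappa(\pm1),\ \kappa(\pm\tfrac32)\right\}.
\end{aligned}
\end{equation}
Energies are counted with multiplicity. If $L<0$, ``lepton'' means antilepton, here and below.

Once $\sigma$ is chosen, we let $y,t,q$ stand for $\sigma y,\sigma t,\sigma q$. In each sector, call the doublet components with $t=\pm1$ $D_\pm$, and call the singlets with the same electric charges $S_\pm$. Up to a constant common to the sector,
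\begin{equation}\label{shifts}
E(S_\pm)=k\mp m,\qquad E(D_\pm)=k\mp\tau .
\end{equation}
In the SMEFT one of the two lepton singlets is absent. We write $S_+(k)$ for level $k$ of $S_+$, and similarly for the others.

Let $\mathcal O$ be a nonzero invariant polynomial of dimension $d$. Any value of $H$ can be rotated by $SU(2)_L$ to the form $(0,v)$. Hence $\mathcal O$ remains nonzero when the undifferentiated charged Higgs components are set to zero. Consider a monomial that survives. Assign to each of its factors, of dimension $\Delta$, the weight $\Delta-my-\tau t$. The total $y$ and $t$ vanish, so the weights add up to $d$. They satisfy
\begin{equation}\label{weights}
\begin{array}{ll}
\text{undifferentiated neutral Higgs:}&1\mp(m-\tau)\ge0,\\
\text{differentiated Higgs:}&\text{at least }2-m-\tau\ge0,\\
\text{field strength:}&\text{at least }2-2\tau>0,\\
\text{fermion and antifermion of one sector, together:}\quad&\text{at least }3-2m\ge0 .
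\end{array}
\end{equation}
Discarding the bosons and the fermion--antifermion pairs cannot increase the sum. What remains is $3B$ distinct quark modes and $|L|$ distinct lepton modes, each of weight $\frac32+E$. Therefore $d\ge d_0+\kappa(\sigma m)$. With Eq.~(\ref{kobach}) this gives
\begin{equation}\label{bound}
d\ \ge\ d_*\equiv\min\left\{n\in\mathbb Z:\ n\ge d_0+\kappa,\ \ n\equiv\tfrac{B-L}{2}\ (\mathrm{mod}\ 2)\right\}.
\end{equation}
To show that $d_{\min}=d_*$, it is enough to find a non-redundant operator with $d<d_0+\kappa+2$.

We next explain how to turn occupation numbers into operators. A \emph{configuration} distributes $3B$ quarks and $|L|$ leptons among the species, with each species filled from its lowest level upward. A species is \emph{closed} if it has no partly filled level, and \emph{open} otherwise. It is \emph{lone} if its partly filled level has exactly one particle or exactly one hole. From now on $y,t,q$ denote the totals carried by the fermions, and $w=|q|$. The \emph{cost} of a configuration is
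\begin{equation}\label{cost}
K=\sum_{\text{fermions}}k+|t|+3w .
\end{equation}

Share each partly filled level among the three generations, in such a way that no generation has both components of a doublet open. Whenever one generation of a species receives an odd number of particles, record the one-particle Lorentz representation of that level as a \emph{valence spin}. The following statement holds.

\begin{quote}
If the number of quark valence spins is not one, there are gauge-invariant primaries of dimension $d_0+K$ in every Lorentz representation contained in the product of all valence spins with $[s,s]$, for any $s\in\{w,w-2,\dots\}$, $s\geq0$.
\end{quote}

To prove it, note first that every monomial with these occupation numbers is primary, because removing a derivative puts a fermion into a full level. Full levels are Lorentz and color singlets. The Lorentz representation $V$ of a level has one odd and one even label, so it carries an invariant symplectic form $\omega$. For $p$ leptons of one generation, $\Lambda^pV$ contains the singlet $\omega^{p/2}$ if $p$ is even, and the copy $\omega^{(p-1)/2}\wedge V$ of $V$ if $p$ is odd.

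For quarks we use two standard facts~\cite{Howe}. First, $\Lambda^p(\mathbb C^3\otimes V)=\bigoplus_\lambda \mathbb S_\lambda\mathbb C^3\otimes\mathbb S_{\lambda'}V$, where $\lambda$ runs over Young diagrams with $p$ boxes and $\lambda'$ is the transpose. Second, a nonzero $\mathbb S_{\lambda'}V$ has an $Sp(V)$ invariant if all rows of $\lambda$ are even. If exactly one row is odd, adding a box to that row shows that $\mathbb S_{\lambda'}V\otimes V$ has an invariant, so $\mathbb S_{\lambda'}V$ contains $V$. For $p=6r,\dots,6r+5$, add to the rows $(2r,2r,2r)$ the boxes
\begin{equation}
(0,0,0),\quad(1,0,0),\quad(2,0,0),\quad(2,1,0),\quad(2,2,0),\quad(2,2,1).
\end{equation}
Even $p$ then gives a Lorentz singlet with color in $\{\mathbf1,\mathbf6,\bar{\mathbf6}\}$, and odd $p$ gives $V$ with color in $\{\mathbf3,\mathbf8,\bar{\mathbf3}\}$. Each set has one member of each triality. A product of two members of the first set contains a member of the first set. A product of two members of the second set contains a member of each set. Since the total triality is zero, a color singlet can be formed unless exactly one $p$ is odd.

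For a doublet of one generation, one component is closed, so the occupied modes of one component include those of the other. The state is then a highest or lowest weight of isospin. The product of these multiplets contains isospin $|t|/2$, which we contract with $|t|$ factors of $H$ or $H^\dagger$. The remaining hypercharge is $2q$. It is canceled by $w$ factors of
\begin{equation}
J_\mu=\epsilon^{ij}H_iD_\mu H_j
\end{equation}
or of its conjugate. This combination, whose role is also stressed in Ref.~\cite{HS2}, is an isosinglet of dimension 3. It is primary because $\epsilon^{ij}H_iH_j=0$. The components of $H$ and $J_\mu$ are algebraically independent, and $w$ factors of $J_\mu$ contain $[s,s]$ for $s=w,w-2,\dots$. Different fermion multiplets use different anticommuting variables, so none of these contractions vanishes. This proves the statement.

We now find a configuration with $K\le\kappa+\frac12$. Call a configuration a \emph{ground state} at $m$ if it minimizes the total energy (\ref{energy}). For a ground state with $t\ge0$ and $q=-w$ we have $y=-t-2w$, and so
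\begin{equation}\label{slack}
K=\kappa(\sigma m)+(1-m+\tau)\,t+(3-2m)\,w .
\end{equation}
Since $q$ is an integer, $y\equiv t\pmod2$. By Eq.~(\ref{shifts}), levels cross only at $m=0,\frac12,1,\frac32$, and for $m\le1$ the division of particles between $D_+$ and $D_-$ in a level is free. We increase $m$ until we can stop at one of three stages.

\begin{itemize}
\item[(A)] At $m=0$, the moves $S_-\to D_\pm$ and $D_\pm\to S_+$ within a level raise $y$ by one, and one of them is available unless $y$ is maximal. The ground states thus realize an interval of integers $y$. If it contains $0$, stop there, taking $t=0$ and $|t|\le1$ in each sector. Otherwise choose $\sigma$ so that the interval is negative. The state with the largest $y$ remains a ground state up to $m=\frac12$.
\item[(B)] At $m=\frac12$, the moves $S_-(k)\to S_+(k+1)$ raise $y$ by two. If we meet $y=0$ or $y=-1$, stop there, taking $t=-y$ and $|t|\le1$ in each sector. Otherwise the final state has $y\le-2$ and remains a ground state up to $m=1$.
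\item[(C)] At $m=1$, start with $t\in\{0,1\}$ in each sector, so that $q\le0$. In each sector the degenerate shell at the Fermi energy consists of $S_-(n-1)$, $D_\pm(n)$ and $S_+(n+1)$ for some $n\ge-1$. Let $p_\pm$ count its particles in $S_\pm$ and $D_\pm$. Raise $p_+$ and lower $p_-$ one unit at a time, filling $D_+$ before $S_+$ and $S_-$ before $D_-$. Each step raises $q$ by one and keeps $t\ge0$ in each sector. Stop if $q=0$. If the steps run out while $q<0$, the final state is a ground state for all $1\le m\le\frac32$, and we stop with $m=\frac32$.
\end{itemize}
In each case Eq.~(\ref{slack}) gives $K\le\kappa+\frac12$.

This already settles even $B$ and $L$. Carry out the same procedure with $B$, $L$ and all $c_k$ halved, which halves $\kappa$, and then double all occupation numbers. The result has $K\le\kappa+1$ and even $w$. Let each open species be open in only one generation, using different generations for $D_+$ and $D_-$. There are no valence spins, and $s=0$ gives a scalar primary. Hence $d_{\min}=d_*$.

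For odd $B$ and $L$, valence spins cannot be avoided. We share the particles among the generations as follows. A lone species gives one valence spin. Any other open species gives two if its occupation is even and three if it is odd. If $D_+$ and $D_-$ are both open, they are made open in disjoint sets of generations. Together they then give two valence spins if their occupations have the same parity, and three otherwise. Each sector has an odd number of valence spins. The quarks have at least three, because closed quark species hold multiples of 18 particles while $3B\equiv3\pmod6$.

Call a list of Lorentz representations \emph{balanced} if, for each of the two labels, the largest entry exceeds the sum of the others by at most one. Equivalently, the product contains a representation with both labels at most one. A union of balanced lists is balanced. So is any list of valence spins whose highest level occurs at least twice.

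It suffices to make the valence spins together with $[s,s]$ balanced. The number of fermions is even, so we then obtain a primary $\Psi$ of dimension $d_0+K$ that is a scalar or a vector. A scalar is what we want. From a vector we get a non-redundant scalar of dimension $d_0+K+1<d_0+\kappa+2$, in one of two ways.

If $|L|=1$ and there are no Higgs fields, replace the lepton, which is at level 0, by the species of equal charge and opposite chirality. This raises $K$ by one and turns the vector into a scalar. The replacement always exists. Indeed, a doublet lepton with total $t=0$ occurs only in stages A and B, where we may reverse $t$ in both sectors to make it charged.

Otherwise write $\Psi^\mu\in X_1\otimes X_2$, where $X_1$ consists of primaries made of the quarks and $X_2$ of primaries made of the other fields. The first descendants of a primary are all nonzero if $\Delta>j_L+j_R+2-\delta_{j_L0}-\delta_{j_R0}$~\cite{Mack,Minwalla}. This holds for a lepton times a Higgs field without derivatives. It also holds for any primary with at least three fields, since each field has $\Delta-j_L-j_R=1$. Thus the derivative $P^{(i)}_\mu$ acting on $X_i$ is injective on $\mathbb C^4\otimes X_i$, and the scalar $P^{(1)}_\mu\Psi^\mu$ is nonzero. Suppose it were a total derivative $(P^{(1)}_\mu+P^{(2)}_\mu)\Phi^\mu$. By unitarity we may project on the module generated by $X_1\otimes X_2$, so that $\Phi^\mu\in X_1\otimes X_2$. Then $P^{(2)}_\mu\Phi^\mu=0$ and hence $\Phi=0$, a contradiction.

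We claim that each sector can be made balanced by itself, unless it has a single valence spin. In stage A all valence spins of a sector have the same level. In stage B the highest level occurs twice, except when a lone $S_+(k+1)$ accompanies two spins from $S_-(k)$. These three have the same chirality and are balanced.

In stage C some rearrangement is needed. Let $a$ and $c$ be the capacities of $S_-(n-1)$ and $D_\pm(n)$, with $a=0$ if that level is absent. For $n\geq0$ we have $c\ge a+6$. Moves between $D_+$ and $S_+$, or between $S_-$ and $D_-$, change the level and $t$ by opposite amounts. They preserve $K$ and $q$ as long as $t\ge0$. In each sector we apply the following rules in order, all of which keep the sector's $t\ge0$.
\begin{itemize}
\item[(i)] Fill $D_+$ before $S_+$. If $p_-\le p_+$ and $p_-<c$, put all $p_-$ particles in $D_-$. Otherwise fill $S_-$ before $D_-$.
\item[(ii)] If $S_+$ is lone and the sector has $t>0$, move one particle from $D_+$ to $S_+$.
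\item[(iii)] If $D_+$ is lone and $S_-$ is open, move one particle from $S_-$ to $D_-$.
\end{itemize}
After (i), $S_-$ can be open only if $p_+<p_-<a$, and then $D_-(n)$ and $S_+(n+1)$ are empty. After (ii), $S_+$ can be lone only if $t=0$, and then the rest of the shell is full. After (iii), an open $S_-$ is never accompanied by just one doublet spin. So the highest level occurs at least twice unless there is a single valence spin, as claimed.

The only remaining difficulty is a lepton sector with a single valence spin $[a_L,a_R]$, at a level $k\ge1$. If $w\ge k$, it is balanced by $[s,s]$ with $s=k$ or $k+1$. If $w<k$, take $s=w$, and let $A_L$ and $A_R$ be the sums of the labels of the quark valence spins. Balance then fails only if
\begin{equation}\label{fail}
a_L\ge A_L+w+2\qquad\text{or}\qquad a_R\ge A_R+w+2 .
\end{equation}
We assume Eq.~(\ref{fail}) from now on, and use electric charge to reduce it to a few cases.

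All doublet lepton levels below $k$ and all singlet lepton levels below $k-1$ are full. The number $Z$ of charged leptons therefore obeys
\begin{equation}
Z\ge Z_k\equiv\sum_{j<k}c_j+\sum_{j<k-1}c_j=k(k+1)(2k+1),\qquad Z_1,Z_2,Z_3,Z_4=6,\,30,\,84,\,180 .
\end{equation}
Let $i$ be the lowest level of a quark valence spin. The total quark charge satisfies $|q_{\rm q}|\le2Z_{i+2}$. This is clear when singlets occupy no level above $i+1$ and doublets none above $i$. The only other possibility is stage C with $S_-$ open. There the species labeled $+$ hold $N_+=3Z_{i+2}+p_+$ quarks and the others hold $N_-=3Z_{i+1}+p_-$, with $p_+<p_-<3c_i\le3Z_{i+1}$. The bound then follows from $-\frac23N_-\le q_{\rm q}\le\frac23N_+-\frac13N_-$.

Since $A_L,A_R\ge3i$, Eq.~(\ref{fail}) implies $k\ge3i+w+1$, and so
\begin{equation}
Z_{3i+1}+w\ \le\ Z_k\ \le\ Z\ \le\ |q_{\rm q}|+w\ \le\ 2Z_{i+2}+w .
\end{equation}
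The ratio $Z_{3i+1}/Z_{i+2}$ increases with $i$ and equals $180/84>2$ at $i=1$. Hence $i=0$ and $Z_k\le60+w\le59+k$. We conclude that
\begin{equation}\label{small}
i=0,\qquad k\in\{1,2\},\qquad \min(A_L,A_R)+w\le k-1 .
\end{equation}
We examine these conditions in each stage.

In stage A all quarks are at level 0, so their hypercharge, in the original sign convention, lies between $-12$ and $36$. The leptons have $|y|\ge24$ if $k=1$ and $|y|\ge96$ if $k=2$. This forces $k=1$ and $L>0$. Because $t=0$, the total number of doublet valence spins is even. Some quark valence spin therefore has the chirality of the lepton, which contradicts Eq.~(\ref{fail}).

In stage B, the quark states allowed by Eq.~(\ref{small}) and their hypercharges $y_{\rm q}$ are as follows. We have used that the open levels together hold $3\bmod6$ quarks.
\begin{center}
\begin{tabular}{l|c|l|l}
open species&$[A_L,A_R]$&$y_{\rm q}$ for $\sigma=+$&$y_{\rm q}$ for $\sigma=-$\\ \hline
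$S_+(0)$&$[0,3]$&$4,12,20$&$2,6,10$\\
$D_\pm(0)$&$[3,0]$&$25,27,\dots,35$&$1,3,\dots,11$\\
$S_-(0)$&$[0,3]$&$26,30,34,98,102,106$&$-20,-12,-4,16,24,32$\\
$S_-(0)$ and lone $S_+(1)$&$[1,4]$&$28,32,36,96,100,104$&$-18,-10,-2,14,22,30$
\end{tabular}
\end{center}
The lepton hypercharge $y_\ell$ must satisfy $y_{\rm q}+y_\ell\in\{0,-1\}$. If $\sigma L<0$, the charged singlet is $S_+$ and $y_\ell\ge24$, which matches no entry. So $\sigma$ is the sign of $L$. The possible values of $-y_\ell$ are then
\begin{center}
\begin{tabular}{l|c|c|c}
lone lepton&$\nu_R$&doublet&$e_R$\\ \hline
$k=1$&$12,24$&$25,59$&$62,94$\\
$k=2$&$60,96$&$97,167$&$\ge170$
\end{tabular}
\end{center}
The matching pairs $(y_{\rm q},-y_\ell)$ are $(12,12)$, $(25,25)$, $(96,96)$, $(96,97)$ for $\sigma=+$, and $(11,12)$, $(24,24)$, $(24,25)$ for $\sigma=-$. Recalling that antileptons have the opposite chirality, one sees that only two of them satisfy Eq.~(\ref{fail}). Both can be repaired without changing $K$ or $q$.
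\begin{itemize}
\item For $(96,97)$, move one quark from $d_R(0)$ to $d_L(1)$, which lowers $t$ from 1 to 0. The valence spins become $[1,2]$, $[2,1]$, three copies of $[0,1]$, and the lepton's $[3,2]$. This list is balanced.
\item For $(24,24)$, move one quark from $d_R(1)$ to $u_R(0)$ and one antilepton from $\bar e_R(0)$ to $\bar\nu_R(1)$. The quarks then give $[1,2]$ and two copies of $[0,1]$. The antileptons give $[1,0]$ and zero or two copies of $[2,1]$. Both lists are balanced.
\end{itemize}

In stage C, a quark valence spin at level 1 would make both $A_L$ and $A_R$ at least 2. All quark valence spins are therefore at level 0. Suppose first that they are doublets and that $D_+(0)$ and $S_+(1)$ are not both full. Equation~(\ref{fail}) then requires $a_R\in\{2,3\}$. If $S_+(1)$ is full, move one of its quarks to $D_+(0)$. If it is empty, the quarks have odd $t\ge1$ and we make the reverse move. The quark spins become $[1,2],[1,0],[1,0]$, which balance the lepton. The other quark states have the following electric charges.
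\begin{center}
\begin{tabular}{l|c|l|l}
open species&$[A_L,A_R]$&$q_{\rm q}$ for $\sigma=+$&$q_{\rm q}$ for $\sigma=-$\\ \hline
$S_+(0)$&$[0,3]$&$2,6,10$&$1,3,5$\\
$D_-(0)$&$[3,0]$&$55,57,59$&$20,24,28$\\
$S_-(0)$&$[0,3]$&$49,51,53$&$8,12,16$
\end{tabular}
\end{center}
All are positive. Hence $\sigma$ is again the sign of $L$, the charged leptons are $D_-$ and $S_-$, and $q_{\rm q}+w=Z=Z_n+p_-$, where $n$ and $p_-$ refer to the lepton shell. By rules (i)--(iii), a lone $S_+$ has $p_-=a+c$, a lone $D_+$ has $p_-\in\{0,a\}$, a lone $D_-$ has $p_-\in\{1,c-1,a+c-1\}$, and a lone $S_-$ has $p_-\in\{1,a-1\}$. The possible values of $Z$ are thus
\begin{center}
\begin{tabular}{l|c|c|c|c}
lone lepton&$\nu_R$&$\nu_L$&$e_L$&$e_R$\\ \hline
$k=1$&$6$&$6,12$&$7,23,29$&$31,47$\\
$k=2$&$30$&$30,48$&$31,65,83$&$85,119$
\end{tabular}
\end{center}
Since $w\le k-1$, the only matches are $Z=q_{\rm q}=12$ and $Z=q_{\rm q}=6$. The first has a lone antilepton $[1,2]$ and does not satisfy Eq.~(\ref{fail}). Neither does the second if the lone lepton is $\nu_R$.

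One case is left. It has nine $u_R$ quarks and a lone $\nu_L(1)$, with $p_-=0$ and $w=0$, so $B=3$. In the SMEFT it has $L=12+p_+$ with $p_+=1$ or $17$. In the $\nu$SMEFT it has $L=36+p_+$ with $p_+=1$, $17$ or, through rule (ii), $53$. For $p_+=17$ in the $\nu$SMEFT, moving two particles from $\nu_L(1)$ to $\nu_R(2)$ balances the leptons. We have proved that $d_{\min}=d_*$ outside the set
\begin{equation}\label{exc}
\mathcal E=\begin{cases}\{(3,13),\,(3,29)\}&\text{in the SMEFT},\\ \{(3,37),\,(3,89)\}&\text{in the $\nu$SMEFT}.\end{cases}
\end{equation}

These four cases are true exceptions. Their configurations are ground states for all $1\le m\le\frac32$, with $K=2,34,20,124$ respectively. By Eq.~(\ref{slack}), $\kappa(\frac54)=\kappa(1)=K$. Any other $\kappa(\sigma m)$ is at most the energy of the same configuration, which is at most $K$ because $y=-t$. Thus $\kappa=K$, and $d_*=d_0+K=35,91,89,271$.

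An operator of dimension $d_*$ would saturate the lower bound at $m=\frac54$, $\sigma=+$. At this point every weight in Eq.~(\ref{weights}) is strictly positive, except that of the neutral component of $H$. Each surviving monomial is therefore a power of this component times a fermionic ground state. Such a state consists of nine undifferentiated $u_R$ fields, full lepton levels, and one particle or hole in $\nu_L(1)$ or $\nu_R(2)$. The quarks have $j_L=0$, while the particle or hole has $j_L=1$. No combination of these monomials is a Lorentz scalar, so $d_{\min}\ge d_*+2$.

Conversely, replace one $u_R$ by $u_L$ in the configuration. This raises $K$ by one and gives the valence spins $[0,1],[0,1],[1,0],[2,1]$, whose product contains a vector. Adding a derivative as above gives a non-redundant operator of dimension $d_*+2$.

Finally, a nonzero primary times $H^\dagger H$ is again a nonzero primary. We have thus shown that, for $B\geq0$ and $B+L$ even, a non-redundant operator with charges $(B,L)$ exists precisely at the dimensions $d_{\min},\,d_{\min}+2,\,d_{\min}+4,\dots$, where
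\begin{equation}\label{main}
\boxed{\ d_{\min}(B,L)=\begin{cases}d_*(B,L),&(B,L)\notin\mathcal E,\\ d_*(B,L)+2,&(B,L)\in\mathcal E,\end{cases}\ }
\end{equation}
with $d_*$ given by Eqs.~(\ref{kappa}) and (\ref{bound}), and $\mathcal E$ by Eq.~(\ref{exc}). Several consequences follow.

\begin{itemize}
\item The inequality of Ref.~\cite{HS} is what remains of Eq.~(\ref{bound}) when $\kappa\geq0$ is replaced by zero. Equation~(\ref{main}) also reproduces the departures from it quoted there. It gives $d_{\min}(1,7)=19$ in the SMEFT and $d_{\min}(0,8)=14$ in the $\nu$SMEFT. For $(1,11)$ and $(1,-11)$ in the $\nu$SMEFT, where that inequality was found to be strict, it gives 23 and 24.

\item In the SMEFT with $B\le6$ and $|L|\le18$, the sums in Eq.~(\ref{kappa}) are elementary. All quarks fit in $S_+(0)$, and the choice $\sigma L<0$ gives nothing positive. One finds
\begin{equation}
\kappa=\max\left\{0,\ X,\ X+|L|-12,\ \frac{3X+|L|}{2}-6\right\},\qquad
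X=\begin{cases}L-4B,&L\ge0,\\ |L|-2B,&L<0.\end{cases}
\end{equation}
Some of the resulting values of $d_{\min}$ are listed below. Those above 25 are beyond the enumeration of Ref.~\cite{HS}, and the asterisk marks an exception.
\begin{center}
\begin{tabular}{c|l|l|l}
$B$&$|L|$&$d_{\min}$ for $L>0$&$d_{\min}$ for $L<0$\\ \hline
0&$2,4,\dots,14$&$5,10,15,22,29,36,43$&$5,10,15,22,29,36,43$\\
1&$1,3,\dots,13$&$6,9,14,19,24,31,38$&$7,10,15,20,27,34,41$\\
2&$2,4,\dots,14$&$12,15,18,21,26,33,40$&$12,15,20,25,32,39,46$\\
3&$1,3,\dots,13$&$15,18,21,24,27,30,37^*$&$16,19,22,25,30,37,44$
\end{tabular}
\end{center}

\item The sum of the $N$ lowest levels of $r$ lepton species is $\frac34r(N/r)^{4/3}+O(N)$. The quarks count as twelve such species, and the shifts in Eq.~(\ref{energy}) are bounded. Therefore
\begin{equation}
d_{\min}=9\left(\frac B4\right)^{4/3}+\frac{3r}{4}\left(\frac{|L|}{r}\right)^{4/3}+O(B+|L|),
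\end{equation}
with $r=3$ in the SMEFT and $r=4$ in the $\nu$SMEFT. Any bound that grows linearly with the charges, including those of Refs.~\cite{Kobach,HS}, is attained for only finitely many $(B,L)$.

\item The minimum can always be reached with exactly $3B+|L|$ fermion fields and no field strengths.
\end{itemize}

Equation~(\ref{main}) refers to three generations and one Higgs doublet. The lower bound (\ref{bound}) holds for any number of generations or right-handed neutrinos once the multiplicities $c_k$ are adjusted, but we have determined when it is attained only in the two theories above. We have also placed no restriction on flavor. An operator of minimum dimension may contain heavy quarks or leptons, so a particular process among light particles can first arise at tree level at a higher dimension. Flavor symmetries can raise the minimum as well~\cite{HK}.

\begin{thebibliography}{99}
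\bibitem{W79} S.~Weinberg, Phys.\ Rev.\ Lett.\ \textbf{43}, 1566 (1979).
\bibitem{WZ} F.~Wilczek and A.~Zee, Phys.\ Rev.\ Lett.\ \textbf{43}, 1571 (1979).
\bibitem{W80} S.~Weinberg, Phys.\ Rev.\ D \textbf{22}, 1694 (1980).
\bibitem{Kobach} A.~Kobach, Phys.\ Lett.\ B \textbf{758}, 455 (2016), arXiv:1604.05726.
\bibitem{dGHK} A.~de~Gouv\^ea, J.~Herrero-Garc\'ia and A.~Kobach, Phys.\ Rev.\ D \textbf{90}, 016011 (2014), arXiv:1404.4057.
\bibitem{HK} A.~Helset and A.~Kobach, Phys.\ Lett.\ B \textbf{800}, 135132 (2020), arXiv:1909.05853.
\bibitem{HT} J.~Heeck and V.~Takhistov, Phys.\ Rev.\ D \textbf{101}, 015005 (2020), arXiv:1910.07647.
\bibitem{HS} J.~Heeck and D.~Sokhashvili, ``Revisiting the connection of baryon number, lepton number, and operator dimension,'' arXiv:2505.06172.
\bibitem{HST} J.~Heeck, D.~Sokhashvili and A.~Thapa, ``Opening up baryon-number-violating operators,'' arXiv:2603.17050.
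\bibitem{HL} J.~Heeck and B.~B.~Le, ``Basis for non-derivative baryon-number-violating operators,'' arXiv:2604.25134.
\bibitem{HS2} J.~Heeck and D.~Sokhashvili, ``Opening up derivative baryon-number-violating operators,'' arXiv:2611.08621.
\bibitem{KMPR} Z.~Komargodski, M.~Mezei, S.~Pal and A.~Raviv-Moshe, ``Spontaneously broken boosts in CFTs,'' arXiv:2102.12583.
\bibitem{Racah} G.~Racah, Phys.\ Rev.\ \textbf{63}, 367 (1943).
\bibitem{HLMM} B.~Henning, X.~Lu, T.~Melia and H.~Murayama, JHEP \textbf{10}, 199 (2017), arXiv:1706.08520.
\bibitem{Howe} R.~Howe, ``Perspectives on invariant theory,'' in \emph{The Schur Lectures (1992)}, Israel Math.\ Conf.\ Proc.\ \textbf{8}, 1 (1995).
\bibitem{Mack} G.~Mack, Commun.\ Math.\ Phys.\ \textbf{55}, 1 (1977).
\bibitem{Minwalla} S.~Minwalla, Adv.\ Theor.\ Math.\ Phys.\ \textbf{2}, 783 (1998), arXiv:hep-th/9712074.
\end{thebibliography}

\end{document}
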